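\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbf E}
\newcommand{\n}{\mathsf n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{hyp}{Hypothesis A}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Complete weak disorder asymptotics of the integrated density of states for Poisson random Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $-\Delta+\lambda V$ on $\R^d$, where $V$ is a Poisson potential with independent weights. We prove that at positive energies the integrated density of states has a complete asymptotic expansion in powers of $\lambda$. This holds in every dimension and without smoothing in the energy. For $d\le3$ the expansion of the averaged trace of the resolvent, previously known at distance $\eta\ge\lambda^{2-\epsilon}$ from the real axis, is shown to hold for $\eta\ge\lambda^M$ with arbitrary $M$. For dilation analytic profiles and weights with an exponential moment we obtain Gevrey bounds and reach $\eta\ge\exp(-\lambda^{-\gamma})$ for every $\gamma<1$.
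\end{abstract}

\section{Introduction}

The integrated density of states (IDS) of a random Schr\"odinger operator $-\Delta+\lambda V$ counts the states per unit volume below a given energy. Its existence is classical \cite{KM82,PF92}. Much less is known about its behavior for small $\lambda$ at energies inside the spectrum of the Laplacian. Wegner estimates deteriorate as $\lambda\downarrow0$, and the Born series for the resolvent at $E+i\eta$ has the effective parameter $\lambda^2/\eta$.

For Poisson potentials with centered weights in $d\le3$, Fischer, Hasler and Koberstein \cite{FHK26} recently studied the averaged trace of the imaginary part of the resolvent. Their bound on the remainder after $n$ terms of the Born series is $(\lambda^2/\eta)^{n/2}\eta^{-5/2}$, up to logarithms. It gives an asymptotic expansion when $\eta=\lambda^{2-\epsilon}$. They deduce that the IDS of an interval differs from the free one by $O(\lambda^{1-\epsilon})$. Assuming a Wegner estimate, they also obtain H\"older continuity, uniformly in $\lambda$, with any exponent below $2/3$.

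For related models, renormalization gives control somewhat below the scale $\eta=\lambda^2$, or equivalently somewhat beyond the time $\lambda^{-2}$; see \cite{MPR98,ESY08,BDH25}. For example, \cite{BDH25} reaches $\eta=\lambda^{2+\kappa_d}$ with a fixed $\kappa_d>0$ for the Gaussian Anderson model. On the lattice, uniform H\"older continuity is known with exponents below $1/2$ \cite{Sch04} and below $2/3$ \cite{FH26a}. Uniform Lipschitz continuity is known for laws with a Cauchy component \cite{FH26b}, and expansions to all orders are known in one dimension \cite{CK90}. The preprint \cite{OAI26} announces absolutely continuous spectrum for a weakly disordered lattice model in $d\ge3$; we do not use it.

In this paper we show that for Poisson potentials the scale $\lambda^2$ is no obstacle. We bound the remainder after $n$ terms by $C(\lambda^n+\lambda^M/\eta)$, where $M$ is arbitrary, and we expand the IDS itself to all orders. To our knowledge no such expansion was known in $d\ge2$ for this model, or for any continuum model with short range randomness and finite moments. We do not prove that the IDS is differentiable, and our estimate for the resolvent does not reach $\eta=0$ at fixed $\lambda$.

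The proof uses the analytic dilations of Aguilar and Combes \cite{AC71}. In \cite{FHK26} they are applied to the individual coefficients. We apply them to the whole operator on $L^2(\R^d\times\Omega)$, where $\Omega$ is the probability space, and dilate the randomness together with the position. The idea of dilating the randomness is due to Duerinckx and Shirley \cite{DS21}, who used it in a Mourre theory. They observed that the potential is then not a small perturbation. They therefore truncated the order of the Wiener chaos, and obtained results on the kinetic time scale.

Our new ingredient is a different truncation. We damp the potential only at those places where many Poisson points, or large weights, accumulate. The result is an ordinary bounded stationary potential, and we show that it is dilation analytic. Its IDS is then holomorphic in both $\lambda$ and $E$. Moreover, the truncation can be removed by the min-max principle, at a cost that is smaller than every power of $\lambda$ and does not depend on any time scale.

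The paper is organized as follows. Section \ref{s:model} contains the model and the two main theorems, and Section \ref{s:appl} gives applications. In Section \ref{s:comp} we compare the IDS of different potentials. In Section \ref{s:dil} we construct the dilations and the truncation, and in Section \ref{s:ana} we prove analyticity of the truncated IDS. The main theorems are proved in Sections \ref{s:ids} and \ref{s:res}. Two auxiliary estimates are placed in the appendices.

\section{Model and Statements of Main Results}\label{s:model}

Let $d\ge1$. Let $B$ be a real Schwartz function on $\R^d$, and let $\mathbf P_v$ be a probability measure on $\R$ with finite moments of all orders. Let $\xi=\sum_i\delta_{(y_i,v_i)}$ be the Poisson process on $\mathbb X=\R^d\times\R$ with intensity $\sigma=dy\otimes\mathbf P_v$, realized on its configuration space $\Omega$. For $L\ge1$ let $\Lambda_L=[-L/2,L/2)^d$, and let $B_\#$ be the periodic extension of $B|_{\Lambda_L}$. We set
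\[
V(x)=\sum_iv_iB(x-y_i),\qquad V_L(x)=\sum_{y_i\in\Lambda_L}v_iB_\#(x-y_i),
\]
and $H_{\lambda,L}=-\Delta_L+\lambda V_L$, where $\Delta_L$ is the periodic Laplacian on $\Lambda_L$. This is the model of \cite{FHK26}, apart from a factor in front of the Laplacian which can be absorbed in $E$ and $\lambda$. We do not require centered weights, nor any symmetry or support condition on $B$.

Let $N_{\lambda,L}(E)=L^{-d}\,\E\tr1_{(-\infty,E]}(H_{\lambda,L})$. By Proposition \ref{p:limit}, these functions converge in $L^1_{\rm loc}$ as $L\to\infty$ to a nondecreasing right continuous function $N_\lambda=N_{\lambda,\infty}$, the IDS. We write $\mu_\lambda=dN_\lambda$.

Throughout, $I$ is a compact interval in $(0,\infty)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants $c,C>0$ may depend on $d,B,\mathbf P_v,I$ and on fixed parameters such as $n,M,\gamma$. They never depend on $\lambda,L,E,\eta$. The following hypothesis is assumed only where we say so.

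\begin{hyp}
(i) We have $\int e^{\alpha|v|}d\mathbf P_v<\infty$ for some $\alpha>0$.
(ii) There is $\vartheta>0$ such that the functions $\theta\mapsto B(e^\theta y)$ extend holomorphically to $|\theta|<\vartheta$, with a bound that is uniform in $\theta$ and $y\in\R^d$.
\end{hyp}

Part (ii) holds for Gaussian profiles. By Fourier inversion it also follows from \cite[Hypothesis 1]{FHK26}. Our first main result concerns the IDS.

\begin{theorem}\label{t:ids}
Let $d\ge1$. There are real functions $a_j\in C^\infty((0,\infty))$, $j\ge0$, with $a_0=N_0$, such that the following holds for every $I$.
\begin{itemize}
\item[(a)] For every $n\in\N$ there is a constant $C_n$ such that
\begin{equation}\label{e:ids}
\sup_{E\in I}\Big|N_\lambda(E)-\sum_{j=0}^{n-1}a_j(E)\lambda^j\Big|\le C_n\lambda^n,\qquad0<\lambda\le1 .
\end{equation}
\item[(b)] Assume Hypothesis A and let $\gamma\in(0,1)$. The $a_j$ extend holomorphically to a common complex neighborhood of $I$. There is a constant $C$, independent of $j$ and $n$, such that $|a_j|\le C^{j+1}(j!)^{1/\gamma}$ on this neighborhood and \eqref{e:ids} holds with $C_n=C^{n+1}(n!)^{1/\gamma}$.
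\end{itemize}
\end{theorem}

For the second main result let $d\le3$ and $\Im z>0$. For $1\le L\le\infty$ we define
\[
\mathcal R_L(\lambda;z)=\int\Im(s-z)^{-1}\,dN_{\lambda,L}(s).
\]
For finite $L$ this equals $L^{-d}\,\E\tr\Im(H_{\lambda,L}-z)^{-1}$. With $R_L(z)=(-\Delta_L-z)^{-1}$ we set
\[
t_{j,L}(z)=(-1)^jL^{-d}\,\E\tr\Im\big(R_L(z)[V_LR_L(z)]^j\big),\qquad t_j(z)=\lim_{L\to\infty}t_{j,L}(z).
\]
Up to the sign $(-1)^j$ of the Born series, these are the coefficients of \cite{FHK26}. The limits exist by \cite[Theorem 2.6]{FHK26}, and in our generality by Lemma \ref{l:test}.

To state both cases at once, we let $\varrho$ denote either of the functions
\[
\varrho(\lambda)=\lambda^M\quad(M\in\N),\qquad\qquad\varrho(\lambda)=\exp(-\lambda^{-\gamma})\quad(0<\gamma<1).
\]
The second choice is allowed only under Hypothesis A.

\begin{theorem}\label{t:res}
Let $d\le3$ and $n\in\N$. There is a constant $C$ such that for all $E\in I$, $\lambda,\eta\in(0,1]$ and $1\le L\le\infty$,
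\begin{equation}\label{e:res}
\Big|\mathcal R_L(\lambda;E+i\eta)-\sum_{j=0}^{n-1}t_j(E+i\eta)\lambda^j\Big|
\le C\Big(\lambda^n+\frac{\varrho(\lambda)}{\eta}+\frac{L^{-1/(2d+2)}}{\eta^2}\Big).
\end{equation}
Moreover, $t_j(E+i\eta)\to\pi a_j'(E)$ as $\eta\downarrow0$, uniformly for $E\in I$.
\end{theorem}

\begin{remark}
For $L=\infty$ and $M=n$ the bound is at most $2C\lambda^n/\eta$, which improves \cite[Theorem 2.10]{FHK26} on the whole range $0<\eta\le1$. Since $M$ is arbitrary, the error is $O(\lambda^n)$ whenever $\eta$ is bounded below by some power of $\lambda$. Under Hypothesis A the same is true for $\eta\ge\exp(-\lambda^{-\gamma})$. The existence of the boundary values of $t_j$ was shown in \cite[Theorem 2.9]{FHK26} for analytic profiles; here analyticity is not needed.
\end{remark}

\begin{remark}
Some relation between $L$ and $\eta$ is necessary, even if one uses the coefficients $t_{j,L}$. Fix $L$, let $E>0$ be an eigenvalue of $-\Delta_L$ with eigenprojection $P$, and suppose that $PV_LP$ is not almost surely zero. Since $R_L(E+i\eta)=i\eta^{-1}P+O(1)$, we have $t_{j,L}=O(\eta^{-j-1})$. For even $j$ this order is attained, with coefficient $\pm L^{-d}\E\tr(PV_LP)^j$. For $\eta=\lambda^{3/2}$, a partial sum ending at an even $j\ge2$ thus has size $\eta^{-1}\lambda^{-j/2}$, whereas $\mathcal R_L=O(\eta^{-1})$. Hence the uniformity in $L\ge L_0$ asserted in \cite[Theorem 2.10]{FHK26} cannot hold at such energies. Our comparisons refer to the infinite volume form of that theorem.
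\end{remark}

\section{The Density of States on Small Intervals}\label{s:appl}

In this section we draw consequences from the main results. The following lemma depends only on Theorem \ref{t:ids} and will be used again in Section \ref{s:res}.

\begin{lemma}\label{l:Pi}
Let $n\in\N$. For each $\lambda\in(0,1]$ there is $\Pi_\lambda\in C^1(I)$ such that on $I$
\[
|N_\lambda-\Pi_\lambda|\le C\varrho(\lambda),\qquad\Big|\Pi_\lambda'-\sum_{j<n}a_j'\lambda^j\Big|\le C\lambda^n .
\]
\end{lemma}

\begin{proof}
We take $\Pi_\lambda=\sum_{j<m}a_j\lambda^j$. If $\varrho(\lambda)=\lambda^M$, choose $m=\max\{n,M\}$. In the other case apply Theorem \ref{t:ids}(b) with some $\gamma'\in(\gamma,1)$. By Cauchy's estimate there is $C_0$ such that $b_j=C_0^{j+1}(j!)^{1/\gamma'}\lambda^j$ bounds both $|a_j'|\lambda^j$ and the remainder of order $j$ in \eqref{e:ids}. Let $m=\lfloor(2C_0\lambda)^{-\gamma'}\rfloor$. Then $b_{j+1}\le b_j/2$ for $j<m$. Hence $b_m\le C_02^{-m}\le C\varrho(\lambda)$ and $\sum_{n\le j<m}b_j\le2b_n$. This proves the claim if $m\ge n$. If $m<n$, then $\lambda$ is bounded below and we use $m=n$ instead.
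\end{proof}

\begin{corollary}\label{c:int}
For all intervals $J\subset I$ and $\lambda\in(0,1]$,
\[
\Big|\mu_\lambda(J)-\sum_{j<n}\lambda^j\int_Ja_j'(E)\,dE\Big|\le C\big(\lambda^n|J|+\varrho(\lambda)\big).
\]
In particular, $\mu_\lambda(J)=\mu_0(J)(1+O(\lambda))$ if $|J|\ge\lambda^M$ for some fixed $M$. If $d\le3$ and the weights are centered, $O(\lambda)$ can be replaced by $O(\lambda^2)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:Pi} on a slightly larger interval, and note that $a_0'\ge c$ on $I$. For centered weights we have $t_1=0$, so $a_1'=0$ by Theorem \ref{t:res}.
\end{proof}

Following Schenker \cite{Sch04}, we now interpolate with a Wegner estimate. As in \cite{FHK26}, that estimate is an assumption.

\begin{corollary}
Suppose that for some $b>0$ we have $\mu_\lambda(J)\le C\lambda^{-b}|J|$ for all intervals $J\subset I$ and all $\lambda\in(0,1]$. Then $\mu_\lambda(J)\le C_\beta|J|^\beta$ for every $\beta\in(0,1)$, uniformly in $\lambda\in(0,1]$. Under Hypothesis A we have $\mu_\lambda(J)\le C_{b'}|J|\,|\ln|J||^{b'}$ for every $b'>b$ and $0<|J|\le1/2$.
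\end{corollary}

\begin{proof}
If $\varrho(\lambda)\le|J|$, Corollary \ref{c:int} gives $\mu_\lambda(J)\le C|J|$. Otherwise $\lambda^{-b}$ is at most $|J|^{-b/M}$, respectively $|\ln|J||^{b/\gamma}$, and we use the Wegner estimate.
\end{proof}

\section{Comparison of Potentials and Infinite Volume Limit}\label{s:comp}

In this section we show that potentials which are close on average have close counting functions. Let $w(y)=\langle y\rangle^{-d-1}$. The local size of the configuration is measured by
\[
\n(x)=1+\sum_i|v_i|\,w(x-y_i),\qquad\n=\n(0).
\]
Clearly $|V(x)|\le C\n(x)$, and $\n(x)\le C\n(x')$ for $|x-x'|\le2\sqrt d$. The cumulants of $\n-1$ are $\int|v|^kw(y)^kd\sigma<\infty$, so $\n$ has finite moments of all orders. Under Hypothesis A(i),
\[
\E e^{\alpha(\n-1)}=\exp\int(e^{\alpha|v|w(y)}-1)\,d\sigma\le\exp\int w(y)(e^{\alpha|v|}-1)\,d\sigma<\infty .
\]

We fix $p=d+1$ and $q=d/2+5/4$. We divide $\Lambda_L$ into $\lfloor L\rfloor^d$ congruent cubes $Q$, whose side length lies in $[1,2)$. For a random potential $U$ on $\Lambda_L$ and a function $F$ on $\R$ we set
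\[
\|U\|_L=\Big(L^{-d}\sum_Q\E\sup_Q|U|^p\Big)^{1/p},\qquad\|F\|_*=\int|F(E)|\langle E\rangle^{-q}dE .
\]
Let $N_L[U](E)$ be $L^{-d}$ times the expected number of eigenvalues of $-\Delta_L+U$ in $(-\infty,E]$. With $u_Q=\sup_Q|U|$, Neumann bracketing gives
\[
N_L[U](E)\le CL^{-d}\sum_Q\E\big[1_{\{E+u_Q\ge0\}}(1+E+u_Q)^{d/2}\big].
\]
If $\|U\|_L\le A_0$, it follows, with $C$ depending on $A_0$, that
\begin{equation}\label{e:apriori}
N_L[U](E)\le C\langle E\rangle^{d/2},\qquad N_L[U](-t)\le Ct^{d/2-p}\le C/t\quad(t\ge1).
\end{equation}

\begin{lemma}\label{l:comp}
If $\|U_1\|_L,\|U_2\|_L\le A_0$, then
$\|N_L[U_1]-N_L[U_2]\|_*\le C\|U_1-U_2\|_L^{1/2}$, where $C$ depends only on $d$ and $A_0$.
\end{lemma}

\begin{proof}
Let $\epsilon=\|U_1-U_2\|_L$ and $F_i=N_L[U_i]$. By \eqref{e:apriori} we may assume $0<\epsilon\le1/36$. The potential $U'=U_2+(U_1-U_2)/\epsilon$ satisfies $\|U'\|_L\le A_0+1$, and
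\[
-\Delta_L+U_1=(1-\epsilon)(-\Delta_L+U_2)+\epsilon(-\Delta_L+U').
\]
The min-max principle and \eqref{e:apriori} give
\[
F_1(E)\le F_2\Big(\frac{E+\sqrt\epsilon}{1-\epsilon}\Big)+N_L[U'](-\epsilon^{-1/2})
\le F_2\big(E+3\sqrt\epsilon\langle E\rangle\big)+C\sqrt\epsilon .
\]
For given $s$, the energies $E$ with $E<s\le E+3\sqrt\epsilon\langle E\rangle$ satisfy $\frac23\langle s\rangle\le\langle E\rangle\le2\langle s\rangle$. They form a set of measure at most $6\sqrt\epsilon\langle s\rangle$. By Fubini's theorem,
\[
\|(F_1-F_2)_+\|_*\le C\sqrt\epsilon\Big(1+\int\langle s\rangle^{1-q}dF_2(s)\Big)\le C\sqrt\epsilon ,
\]
since $q-1>d/2$. Now exchange $U_1$ and $U_2$.
\end{proof}

By a \emph{stationary potential} we mean a real random function, continuous in $x$, whose value at $x$ is a fixed function of the configuration seen from $x$. For a bounded stationary potential $U$ we use the following standard facts \cite{KM82,PF92}. The IDS $N[U]$ of $H=-\Delta+U$ exists. For every $L$ it lies, almost everywhere, between the expected normalized Dirichlet and Neumann counting functions $N^D_L\le N^N_L$ of $\Lambda_L$. Finally,
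\begin{equation}\label{e:laplace}
\int e^{-tE}\,dN[U](E)=\E\,e^{-tH}(0,0),\qquad t>0 .
\end{equation}

\begin{lemma}\label{l:bc}
If $U$ is stationary and $|U|\le A$ with $A\ge1$, then $\|N_L[U]-N[U]\|_*\le CA^q/L$.
\end{lemma}

\begin{proof}
Also $N_L[U]$ lies between $N_L^D$ and $N_L^N$. By the Feynman--Kac formula, the difference of the Neumann and Dirichlet heat kernels is at most $e^{tA}$ times the same difference for $U=0$. The free eigenvalues are explicit, and we obtain for $t\le1$
\[
t\int e^{-tE}(N^N_L-N^D_L)(E)\,dE\le Ce^{tA}L^{-1}t^{-(d-1)/2}.
\]
Multiply by $t^{q-2}$ and integrate over $0<t<1/A$. The right side gives at most $C/L$, because $q>(d+1)/2$. On the left side use $\int_0^{1/A}t^{q-1}e^{-tE}dt\ge c(A\langle E\rangle)^{-q}$.
\end{proof}

For a stationary potential $W$ we put $\mathsf e(W)=(\E\sup_{[0,2]^d}|V-W|^p)^{1/p}$.

\begin{proposition}\label{p:limit}
For $\lambda\in[-1,1]$ there is a nondecreasing right continuous function $N_\lambda\le C\langle\cdot\rangle^{d/2}$ such that
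\begin{equation}\label{e:limit}
\|N_{\lambda,L}-N_\lambda\|_*\le CL^{-1/(2p)} .
\end{equation}
If $W$ is a bounded stationary potential with $\mathsf e(W)\le A_0$, then
\begin{equation}\label{e:trunc}
\|N_\lambda-N[\lambda W]\|_*\le C\,\mathsf e(W)^{1/2},
\end{equation}
where $C$ depends on $W$ only through $A_0$.
\end{proposition}

\begin{proof}
Let $x\in\Lambda_L$ and $\ell(x)=\dist(x,\partial\Lambda_L)$. For $y_i\in\Lambda_L$ we have $B_\#(x-y_i)=B(x+Lk-y_i)$ with some $k\in\{-1,0,1\}^d$. The terms with $k=0$ cancel in $V_L-V$. In all remaining terms the argument of $B$ has length at least $\ell(x)$. Since $|B(y)|\le C\langle y\rangle^{-1}w(y)$, we get
\begin{equation}\label{e:VL}
|V_L(x)-V(x)|\le C\langle\ell(x)\rangle^{-1}\sum_{k\in\{-1,0,1\}^d}\n(x+Lk).
\end{equation}
Hence $\|V_L-V\|_L\le CL^{-1/p}$. Also $\|V\|_L\le C$ and $\|V-W\|_L\le\mathsf e(W)$. If $|W|\le A$ with $A\ge1$, Lemmas \ref{l:comp} and \ref{l:bc} give
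\begin{equation}\label{e:three}
\|N_{\lambda,L}-N[\lambda W]\|_*\le C\big(L^{-1/(2p)}+\mathsf e(W)^{1/2}+A^q/L\big).
\end{equation}
For the particular choice $W=\max\{-A,\min\{V,A\}\}$ we have $\mathsf e(W)\le C_MA^{-M}$ for all $M$. Thus $N_{\lambda,L}$ is a Cauchy family for $\|\cdot\|_*$, and we define $N_\lambda$ as its limit. Letting $L\to\infty$ in \eqref{e:three} gives \eqref{e:trunc}. The particular choice with $A=L^{1/(2q)}$, inserted in \eqref{e:three} and \eqref{e:trunc}, gives \eqref{e:limit}.
\end{proof}

The same proof applies to the Dirichlet restrictions of $-\Delta+\lambda V$, so $N_\lambda$ is the usual IDS.

\section{Dilations of the Poisson Process}\label{s:dil}

A dilation changes the intensity of $\xi$, so it does not preserve the probability measure. Nevertheless it acts unitarily on $\mathcal F=L^2(\Omega)$, by second quantization. We give a direct construction; for the background see \cite[Chapter 18]{LP18}.

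For bounded measurable $f:\mathbb X\to\R$ vanishing for large $|y|$, let
\[
\mathcal E(f)=e^{-\int f\,d\sigma}\prod_i\big(1+f(y_i,v_i)\big).
\]
These variables have finite moments of all orders, and $\E[\mathcal E(f)\mathcal E(f')]=\exp\int ff'd\sigma$. Let $\mathcal D$ be their complex linear span. The products with $-1\le f\le0$ form a multiplicative family of bounded functions that contains $1$ and generates the $\sigma$-algebra. By the monotone class theorem their span is dense in $L^2$ of every finite measure on $\Omega$. Hence $\mathcal D$ is dense in $\mathcal F$ and is a core for the multiplication operator $\n^{1/2}$.

For $\theta\in\R$ and $x\in\R^d$ we can therefore define unitary operators on $\mathcal F$ by
\[
\Gamma_\theta\,\mathcal E(f)=\mathcal E\big(e^{d\theta/2}f(e^\theta\,\cdot\,,\cdot)\big),\qquad T_x\,\mathcal E(f)=\mathcal E\big(f(\cdot-x,\cdot)\big).
\]
Both groups are strongly continuous and leave $\mathcal D$ invariant, and
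\begin{equation}\label{e:group}
\Gamma_\theta1=1,\qquad\Gamma_\theta T_{e^\theta x}=T_x\Gamma_\theta .
\end{equation}
The operator $T_x$ is induced by the shift of configurations. Thus $W(x)=T_xW(0)T_x^{-1}$ for a stationary potential, regarded as a family of multiplication operators on $\mathcal F$.

Write $\xi(b)=\sum_ib(y_i,v_i)$ and $h(y,v)=|v|w(y)$, so that $\n=1+\xi(h)$. For $\zeta\in\mathbb X$ let $D_\zeta\Psi(\xi)=\Psi(\xi+\delta_\zeta)-\Psi(\xi)$. Then $D_\zeta\mathcal E(f)=f(\zeta)\mathcal E(f)$. For $|b|\le\beta h$ and $\kappa\in\C$ we define a sesquilinear form on $\mathcal D$ by
\[
\mathfrak q[b,\kappa](\Psi,\Psi')=\int b(\zeta)\,\E\big[(D_\zeta\overline\Psi+\kappa\overline\Psi)(D_\zeta\Psi'+\kappa\Psi')\big]\,d\sigma(\zeta).
\]

\begin{lemma}\label{l:form}
Let $|b|\le\beta h$ and $\Psi,\Psi'\in\mathcal D$. For $|\kappa|\le2$,
\begin{align}
|\mathfrak q[b,\kappa](\Psi,\Psi')|&\le C\beta\,\|\n^{1/2}\Psi\|\,\|\n^{1/2}\Psi'\|,\label{e:f1}\\
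|(\mathfrak q[b,\kappa]-\mathfrak q[b,1])(\Psi,\Psi')|&\le C\beta|\kappa-1|\,\|\n^{1/2}\Psi\|\,\|\n^{1/2}\Psi'\|.\label{e:f2}
\end{align}
For real $\theta$ and $b_\theta(y,v)=b(e^\theta y,v)$,
\begin{equation}\label{e:f3}
\E\big[\overline{\Gamma_\theta^{-1}\Psi}\;\xi(b)\;\Gamma_\theta^{-1}\Psi'\big]=\mathfrak q[b_\theta,e^{d\theta/2}](\Psi,\Psi').
\end{equation}
\end{lemma}

\begin{proof}
The Mecke formula \cite[Theorem 4.1]{LP18} states that $\E[\xi(b)G(\xi)]=\int b(\zeta)\E G(\xi+\delta_\zeta)\,d\sigma(\zeta)$. It gives \eqref{e:f3} for $\theta=0$, and in particular
\[
\int h(\zeta)\|(D_\zeta+1)\Psi\|^2d\sigma(\zeta)\le\|\n^{1/2}\Psi\|^2 .
\]
Now write $D_\zeta+\kappa=(D_\zeta+1)+(\kappa-1)$. The Cauchy--Schwarz inequality and $\int h\,d\sigma<\infty$ yield \eqref{e:f1} and \eqref{e:f2}.

It suffices to check \eqref{e:f3} for $\Psi=\mathcal E(f)$ and $\Psi'=\mathcal E(f')$. By the case $\theta=0$, the left side equals
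\[
e^{\int ff'd\sigma}\int b(y,v)\big(1+e^{-d\theta/2}f(e^{-\theta}y,v)\big)\big(1+e^{-d\theta/2}f'(e^{-\theta}y,v)\big)\,d\sigma .
\]
The substitution $y\mapsto e^\theta y$ turns the integral into $\int b_\theta\,(e^{d\theta/2}+f)(e^{d\theta/2}+f')\,d\sigma$, as required.
\end{proof}

We call a continuous real function $\tilde B$ on $\R^d$ \emph{$(\delta,\beta)$-regular} if, for every $y$, the function $\theta\mapsto\tilde B(e^\theta y)$ extends holomorphically to $|\theta|<\delta$ with modulus at most $\beta w(y)$. For $K,\nu\ge1$ we define the cutoff and the truncated potential
\begin{equation}\label{e:W}
\chi(s)=1-\exp\big(-(K/s)^\nu\big),\qquad W(x)=\chi(\n(x))^2\sum_iv_i\tilde B(x-y_i).
\end{equation}
Then $W$ is stationary, and $|W|\le\beta K$ because $0\le\chi(s)\le\min\{1,K/s\}$ for $s>0$. The next proposition is the main step of the paper.

\begin{proposition}\label{p:dil}
For $\nu\ge1$ there are $\theta_\nu\in(0,1/8]$ and $C_\nu$ with the following property. Let $K\ge1$, and let $\tilde B$ be $(\delta,\beta)$-regular with $\delta\le\theta_\nu$. Then $\theta\mapsto\Gamma_\theta W(0)\Gamma_\theta^{-1}$ extends from $(-\delta,\delta)$ to a holomorphic family $W_\theta$, $|\theta|<\delta$, of bounded operators on $\mathcal F$, and $\|W_\theta\|\le C_\nu\beta K$.
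\end{proposition}

\begin{proof}
\underline{Step 1: bounded operators.} Let $b(y,v)=v\tilde B(-y)$, so that $W(0)=\chi(\n)\xi(b)\chi(\n)$. By assumption $b_\theta$ extends holomorphically, with $|b_\theta|\le\beta h$. Since
\[
\frac{1+e^{2\theta}|y|^2}{1+|y|^2}=1+O(|\theta|)
\]
uniformly in $y$, also $h_\theta$ extends holomorphically to small $|\theta|$, with $|h_\theta-h|\le C|\theta|h$. By \eqref{e:f1} and \eqref{e:f2} there are bounded operators $X_\theta,Y_\theta$ such that on $\mathcal D$
\begin{align*}
\langle\n^{1/2}\Psi,X_\theta\,\n^{1/2}\Psi'\rangle&=(\mathfrak q[h_\theta,e^{d\theta/2}]-\mathfrak q[h,1])(\Psi,\Psi'),\\
\langle\n^{1/2}\Psi,Y_\theta\,\n^{1/2}\Psi'\rangle&=\mathfrak q[b_\theta,e^{d\theta/2}](\Psi,\Psi').
\end{align*}
They satisfy $\|X_\theta\|\le C|\theta|$ and $\|Y_\theta\|\le C\beta$. They are holomorphic, since they are uniformly bounded and their matrix elements on a dense subspace are holomorphic. Put $\varphi=\pi/(2\nu)$. We choose $\theta_\nu$ so small that the above applies and $\|X_\theta\|\le\frac12\sin\varphi$ for $|\theta|<\theta_\nu$.

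\underline{Step 2: real $\theta$.} By \eqref{e:f3}, for $\Psi\in\mathcal D$,
\[
\|\n^{1/2}\Gamma_\theta^{-1}\Psi\|^2=\langle\n^{1/2}\Psi,(1+X_\theta)\n^{1/2}\Psi\rangle .
\]
The right side is comparable to $\|\n^{1/2}\Psi\|^2$, and $\mathcal D$ is an invariant core. Hence $\Gamma_\theta$ maps the domain of $\n^{1/2}$ onto itself, and as forms on this domain
\begin{equation}\label{e:forms}
\n_\theta:=\Gamma_\theta\n\Gamma_\theta^{-1}=\n^{1/2}(1+X_\theta)\n^{1/2},\qquad\Gamma_\theta\xi(b)\Gamma_\theta^{-1}=\n^{1/2}Y_\theta\,\n^{1/2}.
\end{equation}
It follows that
\begin{equation}\label{e:ZYZ}
\Gamma_\theta W(0)\Gamma_\theta^{-1}=Z_\theta^*Y_\theta Z_\theta,\qquad Z_\theta:=\n^{1/2}\chi(\n_\theta).
\end{equation}

\underline{Step 3: continuation of $Z_\theta$.} Let $\mathcal C$ be the positively oriented boundary of the sector $|\arg s|<\varphi$. For $s\in\mathcal C\setminus\{0\}$ and $t>0$ we have $|t-s|\ge\max\{t,|s|\}\sin\varphi$. Therefore
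\[
\|\n(\n-s)^{-1}\|\le\frac1{\sin\varphi},\qquad\|\n^{1/2}(\n-s)^{-1}\|\le\frac{|s|^{-1/2}}{\sin\varphi}.
\]
For real $\theta$, \eqref{e:forms} gives $\n_\theta-s=\n^{1/2}(1-s\n^{-1}+X_\theta)\n^{1/2}$, and so
\[
\n^{1/2}(\n_\theta-s)^{-1}=\big(1+\n(\n-s)^{-1}X_\theta\big)^{-1}\,\n^{1/2}(\n-s)^{-1}=:G_\theta(s).
\]
By the Neumann series, $G_\theta(s)$ is defined and holomorphic for all $|\theta|<\theta_\nu$, and $\|G_\theta(s)\|\le2|s|^{-1/2}/\sin\varphi$.

On the closed sector $(K/s)^\nu$ has nonnegative real part, so $|\chi(s)|\le\min\{2,(K/|s|)^\nu\}$ there. Cauchy's formula and the spectral theorem give, for real $\theta$,
\[
Z_\theta=-\frac1{2\pi i}\int_{\mathcal C}\chi(s)G_\theta(s)\,ds .
\]
This integral defines a holomorphic extension to $|\theta|<\theta_\nu$, with
\[
\|Z_\theta\|\le C_\nu\int_0^\infty\min\{2,(K/r)^\nu\}\,r^{-1/2}dr\le C_\nu'K^{1/2}.
\]
By \eqref{e:ZYZ}, the family $W_\theta=Z_{\bar\theta}^*Y_\theta Z_\theta$ has the required properties.
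\end{proof}

\section{Analyticity for Truncated Potentials}\label{s:ana}

For $\theta\ne0$ the operator $W_\theta$ need not be a multiplication operator. This does not matter, since the following argument uses only its norm.

\begin{proposition}\label{p:ana}
Let $W$ be a bounded stationary potential. Suppose that $\Gamma_\theta W(0)\Gamma_\theta^{-1}$ extends to a holomorphic family $W_\theta$ on $|\theta|<\delta\le1/8$, with $\|W_\theta\|\le A$. Then there is a holomorphic function $F$ on
\[
\{(\lambda,E)\in\C^2:\ |\lambda|<c\delta/A,\ \dist(E,I)<c\delta\}
\]
with $|F|\le C/\delta$ and $F(\lambda,E)=N[\lambda W](E)$ at real points. The constants $c,C$ depend only on $d$ and $I$.
\end{proposition}

\begin{proof}
Let $I=[E_-,E_+]$ and $c=\min\{1,E_-/16\}$, and assume $|\lambda|A<c\delta$. On $L^2(\R^d;\mathcal F)$ define
\[
(\mathcal W_\theta\Psi)(x)=T_xW_\theta T_x^{-1}\Psi(x),\qquad\mathcal H_\theta(\lambda)=-e^{-2\theta}\Delta+\lambda\mathcal W_\theta .
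\]
For real $\lambda$, the operator $\mathcal H_0(\lambda)$ is the direct integral over $\Omega$ of the operators $H=-\Delta+\lambda W$. For real $\theta$ consider the unitary operator $(\mathcal U_\theta\Psi)(x)=e^{d\theta/2}\Gamma_\theta\Psi(e^\theta x)$. By \eqref{e:group},
\begin{equation}\label{e:conj}
\mathcal U_\theta\mathcal W_0\,\mathcal U_\theta^{-1}=\mathcal W_\theta,\qquad\mathcal U_\theta\mathcal H_0(\lambda)\,\mathcal U_\theta^{-1}=\mathcal H_\theta(\lambda).
\end{equation}

\underline{Step 1: an analytic vector.} Let $\mathsf p_t$ be the free heat kernel and $\mathsf p_t^\theta(x)=e^{d\theta}(4\pi t)^{-d/2}\exp(-e^{2\theta}|x|^2/4t)$. Let $P_t^\theta$ denote convolution with $\mathsf p_t^\theta$. For $|\theta|\le1/8$ the real part of $e^{2\theta}$ exceeds $1/2$, so $|\mathsf p_t^\theta|\le C\mathsf p_{2t}$. We set
\[
\Phi_\theta(\lambda)=e^{-d\theta/2}\sum_{j\ge0}(-\lambda)^j\int P^\theta_{s_j}\mathcal W_\theta\cdots P^\theta_{s_1}\mathcal W_\theta\,(\mathsf p^\theta_{s_0}\otimes1)\,ds_1\cdots ds_j ,
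\]
where the integral is over $s_0+\dots+s_j=1$ with all $s_i>0$. By the semigroup property, the $j$th term has $\mathcal F$-norm at most $C^{j+1}(|\lambda|A)^j\mathsf p_2(x)/j!$ at the point $x$. Thus $\Phi_\theta(\lambda)$ is holomorphic in $(\theta,\lambda)$, and $\|\Phi_\theta(\lambda)\|\le C$. For real $\theta$, \eqref{e:conj} and $\Gamma_\theta1=1$ show that $\Phi_\theta=\mathcal U_\theta\Phi_0$.

For real $\lambda$, the series for $\Phi_0$ is the Dyson series of the random kernel $e^{-H}(x,0)$. Hence \eqref{e:laplace} gives, for $t\ge0$,
\[
\langle\Phi_0,e^{-t\mathcal H_0(\lambda)}\Phi_0\rangle=\E\,e^{-(t+2)H}(0,0)=\int e^{-ts}e^{-2s}\,dN[\lambda W](s).
\]
So the spectral measure of $\mathcal H_0(\lambda)$ in the vector $\Phi_0$ is $e^{-2s}dN[\lambda W](s)$.

\underline{Step 2: continuation of the Stieltjes transform.} Define
\[
S_\theta(\lambda,z)=\big\langle\Phi_{\bar\theta}(\bar\lambda),(\mathcal H_\theta(\lambda)-z)^{-1}\Phi_\theta(\lambda)\big\rangle .
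\]
By the Neumann series, this is holomorphic in $(\theta,\lambda,z)$ wherever the distance $r$ of $z$ from the ray $e^{-2\theta}[0,\infty)$ exceeds $2|\lambda|A$. There it is bounded by $C/r$. Let
\[
\mathcal O=\{z:\ E_-/2<|z|<2E_+,\ -\delta/2<\arg z<\pi+\delta/2\}.
\]
For $\theta=i\delta/2$ and $z\in\mathcal O$ we have $r\ge E_-\delta/8$. Thus $S:=S_{i\delta/2}$ is holomorphic in $\lambda$ and $z\in\mathcal O$, and $|S|\le C/\delta$.

If $z\in\mathcal O$ and $\pi/2<\arg z<\pi$, then $r\ge E_-/4$ for all $|\theta|<\delta$. For such $z$ and real $\lambda$, the function $\theta\mapsto S_\theta(\lambda,z)$ is holomorphic on the disc. By \eqref{e:conj} it is constant on the real diameter, hence constant. The identity theorem in $z$ now gives, for real $\lambda$,
\begin{equation}\label{e:stieltjes}
S(\lambda,z)=\int\frac{e^{-2s}}{s-z}\,dN[\lambda W](s),\qquad z\in\mathcal O,\ \Im z>0 .
\end{equation}
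In particular, $dN[\lambda W]$ has a bounded density on $(E_-/2,2E_+)$.

\underline{Step 3: integration.} For $\dist(E,I)<c\delta$, the points $Ee^{i\phi}$ with $0\le\phi\le\pi$ lie in $\mathcal O$. Therefore
\[
J(\lambda,E)=-\frac{iE}\pi\int_0^\pi\exp(2Ee^{i\phi})\,S(\lambda,Ee^{i\phi})\,e^{i\phi}\,d\phi
\]
is holomorphic and bounded by $C/\delta$. Let $\lambda$ and $E$ be real. Then $\pi J$ is the integral of $e^{2z}S(\lambda,z)$ along the upper semicircle from $-E$ to $E$. By the residue theorem, the integral of $e^{2z}(s-z)^{-1}$ along this path has imaginary part $\pi e^{2s}$ for $|s|<E$, and $0$ for $|s|>E$. The measure $dN[\lambda W]$ is supported in $(-E_-/2,\infty)$ and has a bounded density near $E$. So we may use \eqref{e:stieltjes} and Fubini's theorem, and we find $\Im J(\lambda,E)=N[\lambda W](E)$. The function
\[
F(\lambda,E)=\frac1{2i}\Big(J(\lambda,E)-\overline{J(\bar\lambda,\bar E)}\Big)
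\]
has the stated properties.
\end{proof}

\section{Expansion of the Integrated Density of States}\label{s:ids}

We now remove the truncation along the sequence $K=2^k$. We use the two constants theorem \cite[Section 4.3]{Ran95} in the following form. There is $\kappa_0\in(0,1)$ such that, for $f$ holomorphic on the unit disc,
\begin{equation}\label{e:two}
\sup_{|u|\le1/2}|f(u)|\le\Big(\sup_{|u|<1}|f(u)|\Big)^{1-\kappa_0}\Big(\sup_{-1<u<1}|f(u)|\Big)^{\kappa_0}.
\end{equation}

\begin{lemma}\label{l:approx}
There are holomorphic functions $F_k$, $k\ge0$, on the sets $\mathcal P_k=\{|\lambda|<r_k,\ \dist(E,I)<\delta_k\}$, with the following properties. They are real at real points, and $F_k(0,E)=N_0(E)$ on $I$. With $F_{-1}=0$,
\begin{align}
|F_k-F_{k-1}|&\le\varepsilon_k\quad\text{on }\mathcal P_k,\label{e:a1}\\
|N_\lambda(E)-F_k(\lambda,E)|&\le\varepsilon_k\quad\text{for }-r_k<\lambda<r_k,\ E\in I.\label{e:a2}
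\end{align}
The parameters can be chosen as follows, with $c\le1$.
\begin{itemize}
\item[(a)] In general, $r_k=c4^{-k}$, $\delta_k=c2^{-k}$, and $\varepsilon_k\le C_M2^{-Mk}$ for every $M$.
\item[(b)] Under Hypothesis A, for any given $\gamma\in[1/2,1)$, we may take $r_k=c2^{-k}$, $\delta_k=c$, and $\varepsilon_k=C\exp(-c2^{\gamma k})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=2^k$, and let $W^{(k)}$ be the potential \eqref{e:W} with the following choices, based on Lemma \ref{l:profile}. In case (a) we take $\nu=1$, $\delta=\theta_1/K$ and $\tilde B=B^\delta$. In case (b) we take $\nu=\gamma/(1-\gamma)$, $\tilde B=B$, and a small $\delta\le\theta_\nu$ independent of $k$. In both cases $\tilde B$ is $(\delta,\beta)$-regular with $\beta$ independent of $k$. Since $1-\chi^2\le2(1-\chi)$ on $(0,\infty)$,
\[
|V(x)-W^{(k)}(x)|\le C\n(x)\Big(\sup_y\frac{|B(y)-\tilde B(y)|}{w(y)}+e^{-(K/\n(x))^\nu}\Big).
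\]
In case (a) we use $e^{-K/\n}\le M!\,(\n/K)^M$ and the moments of $\n$. This gives $\mathsf e(W^{(k)})\le e_k$, where $0<e_k\le C_MK^{-M}$ for all $M$. In case (b) we have $(K/\n)^\nu\ge K^\gamma$ on the event $\n\le K^\gamma$. On its complement we use $\E e^{\alpha\n}<\infty$. This gives $\mathsf e(W^{(k)})\le e_k:=C\exp(-cK^\gamma)$.

Choose $u_0>0$ such that $I'=I+[-2u_0,2u_0]\subset(0,\infty)$. By Propositions \ref{p:dil} and \ref{p:ana}, the function $N[\lambda W^{(k)}](E)$ has a holomorphic extension $F_k$ to $|\lambda|<c\delta/K$, $\dist(E,I')<c\delta$. It satisfies $|F_k|\le CK$. By Cauchy's estimate, $|\partial_EF_k|\le CK^2$ for $E\in I'$.

Let $\lambda$ be real, let $E\in I+[-u_0,u_0]$, and let $0<u\le u_0$. Monotonicity of $N_\lambda$ and \eqref{e:trunc} give
\[
N_\lambda(E)\le\frac1u\int_E^{E+u}N_\lambda(s)\,ds\le F_k(\lambda,E)+CK^2u+Cu^{-1}e_k^{1/2}.
\]
Averaging over $[E-u,E]$ gives the corresponding lower bound. With $u=ce_k^{1/4}$ we obtain $|N_\lambda(E)-F_k(\lambda,E)|\le CK^2e_k^{1/4}$, which proves \eqref{e:a2}.

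For $k\ge1$ and $E_0\in I$, consider $F_k-F_{k-1}$ on the bidisc $|\lambda|<c\delta/K$, $|E-E_0|<c\delta$, where we decrease $c$ so that $c\le u_0$. It is bounded there by $CK$, and at real points by $CK^2(e_k+e_{k-1})^{1/4}$. Apply \eqref{e:two} first in $\lambda$, for real $E$, and then in $E$. On the bidisc of half the size we get the bound $CK^2(e_k+e_{k-1})^{\kappa_0^2/4}$. This proves \eqref{e:a1}, the case $k=0$ being clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ids}]
Write $F_i-F_{i-1}=\sum_jg_{ij}(E)\lambda^j$. By \eqref{e:a1} and Cauchy's estimate, $|g_{ij}|\le\varepsilon_ir_i^{-j}$ for $\dist(E,I)<\delta_i$. We define
\[
a_j=\sum_{i\ge0}g_{ij}.
\]
On $I$, the $l$th derivative of $g_{ij}$ is bounded by $l!\,\varepsilon_ir_i^{-j}\delta_i^{-l}$, which is summable in $i$. Thus $a_j\in C^\infty(I)$. It is real, and $a_0=N_0$.

Let $0<\lambda\le r_0/2$, and let $k$ be the largest index with $\lambda\le r_k/2$. For $i\le k$,
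\[
\Big|F_i-F_{i-1}-\sum_{j<n}g_{ij}\lambda^j\Big|\le2\varepsilon_i(\lambda/r_i)^n .
\]
For $i>k$ we have $2\lambda/r_i>1$, and therefore
\[
\sum_{j<n}|g_{ij}|\lambda^j\le\varepsilon_i\sum_{j<n}2^{-j}(2\lambda/r_i)^j\le2\varepsilon_i(2\lambda/r_i)^n .
\]
Finally $\lambda>r_{k+1}/2\ge r_k/8$, so \eqref{e:a2} gives $|N_\lambda-F_k|\le\varepsilon_k(8\lambda/r_k)^n$. Adding these bounds, we obtain on $I$
\[
\Big|N_\lambda-\sum_{j<n}a_j\lambda^j\Big|\le3(8\lambda)^n\sum_{i\ge0}\varepsilon_ir_i^{-n}.
\]
The sum is finite, which proves \eqref{e:ids} for $\lambda\le r_0/2$. For larger $\lambda$ it suffices to enlarge the constant. Asymptotic coefficients are unique, so the $a_j$ do not depend on $I$ or on the choice of the $F_k$. This proves (a).

For (b) we may assume $\gamma\ge1/2$, and we use case (b) of Lemma \ref{l:approx}. Since $\sup_{x>0}x^ne^{-cx^\gamma/2}\le C^n(n!)^{1/\gamma}$, we have
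\[
\sum_i\varepsilon_ir_i^{-n}\le C^{n+1}(n!)^{1/\gamma}
\]
with $C$ independent of $n$. This bounds the remainder for $\lambda\le r_0/2$. It also bounds $a_n$ on the fixed neighborhood $\dist(E,I)<c$. For $r_0/2<\lambda\le1$ the remainder estimate follows from the bounds on the $a_j$ after enlarging $C$.
\end{proof}

\section{Error Estimate for the Resolvent}\label{s:res}

\begin{proof}[Proof of Theorem \ref{t:res}]
Let $z=E+i\eta$ and $P_z(s)=\Im(s-z)^{-1}$. Then $|P_z'(s)|\le C\eta^{-2}\langle s\rangle^{-3}$, and $q\le3$ because $d\le3$. Integration by parts and \eqref{e:limit} give
\[
|\mathcal R_L(\lambda;z)-\mathcal R_\infty(\lambda;z)|\le C\eta^{-2}L^{-1/(2d+2)} .
\]
It remains to treat $L=\infty$. Choose a real $g\in C_c^\infty((0,\infty))$ with $g=1$ near $I$. We have $\|gP_z\|_{L^1}\le C$ and $\|(gP_z)'\|_{L^1}\le C/\eta$. Apply Lemma \ref{l:Pi} on an interval containing the support of $g$ and integrate by parts. This yields
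\begin{equation}\label{e:near}
\int gP_z\,d\mu_\lambda=\sum_{j<n}\lambda^j\int gP_za_j'\,ds+O\big(\lambda^n+\varrho(\lambda)/\eta\big).
\end{equation}
The function $f_z=(1-g)P_z$ satisfies $|f_z|_k\le C_k\eta$ in the seminorms of Lemma \ref{l:test}. That lemma gives
\begin{equation}\label{e:far}
\int f_z\,d\mu_\lambda=\sum_{j<n}\tau_j(f_z)\lambda^j+O(\lambda^n),\qquad\tau_j(f_z)=O(\eta).
\end{equation}
The sum of \eqref{e:near} and \eqref{e:far} is an expansion of $\mathcal R_\infty(\lambda;z)$ with the error claimed in \eqref{e:res}. To identify its coefficients, fix $z$, take $\varrho(\lambda)=\lambda^n$, and compare with Lemma \ref{l:test} for $f=P_z$. By uniqueness of asymptotic coefficients,
\[
t_j(z)=\int gP_za_j'\,ds+\tau_j(f_z).
\]
This proves \eqref{e:res}. As $\eta\downarrow0$, the right side tends to $\pi a_j'(E)$, uniformly on $I$.
\end{proof}

\appendix

\section{Analytic Approximation of the Profile}

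\begin{lemma}\label{l:profile}
There is $\beta$ such that for each $\delta\in(0,1]$ there is a $(\delta,\beta)$-regular function $B^\delta$ with $|B^\delta-B|\le C_M\delta^Mw$ for all $M$. Under Hypothesis A(ii), $B$ itself is $(\delta,\beta)$-regular for some $\delta,\beta>0$.
\end{lemma}

\begin{proof}
Let $\phi$ be a real even Schwartz function on $\R$ with $\int\phi=1$, whose Fourier transform has compact support and is constant near $0$. All its higher moments vanish. It is entire, and $\int|\phi(s+it)|\,ds\le C$ for $|t|\le1$. Set
\[
B^\delta(y)=\int\delta^{-1}\phi(s/\delta)\,e^{-s^2}B(e^sy)\,ds .
\]
We have $|(y\cdot\nabla)^kB|\le C_kw$ and $w(e^sy)\le e^{(d+1)|s|}w(y)$. Hence the $k$th derivative of $s\mapsto e^{-s^2}B(e^sy)$ is bounded by $C_kw(y)$, uniformly in $s$. Taylor's formula at $s=0$ gives $|B^\delta-B|\le C_M\delta^Mw$. Moreover,
\[
B^\delta(e^\theta y)=\int\delta^{-1}\phi\big((s-\theta)/\delta\big)\,e^{-(s-\theta)^2}B(e^sy)\,ds .
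\]
The right side is entire in $\theta$ and bounded by $Cw(y)$ for $|\theta|\le\delta$.

Under Hypothesis A(ii), $B(e^\theta y)$ is bounded by $C$ on the disc $|\theta|<\vartheta$, and by $C_M\langle y\rangle^{-M}$ on its real diameter. Now apply \eqref{e:two} with $M\kappa_0\ge d+1$.
\end{proof}

\section{Expansion for Smooth Test Functions}

For smooth $f:\R\to\R$ let $|f|_k=\max_{l\le k}\sup_s\langle s\rangle^{2+l}|f^{(l)}(s)|$.

\begin{lemma}\label{l:test}
Let $d\le3$, and suppose $|f|_k<\infty$ for all $k$. There are numbers $\tau_j(f)$ such that for $n\ge2$ and $0\le\lambda\le1$,
\[
\Big|\int f\,d\mu_\lambda-\sum_{j<n}\tau_j(f)\lambda^j\Big|\le C_n|f|_{n+2}\lambda^n,\qquad\max_{j<n}|\tau_j(f)|\le C_n|f|_{n+2}.
\]
The limits $t_j(z)$ exist, and $t_j(z)=\tau_j(\Im(\,\cdot-z)^{-1})$.
\end{lemma}

\begin{proof}
For $z\notin\R$ write $R_L=R_L(z)$. The resolvent identity gives
\begin{equation}\label{e:born}
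(H_{\lambda,L}-z)^{-1}=\sum_{j<n}(-\lambda)^jR_L(V_LR_L)^j+(-\lambda)^n(H_{\lambda,L}-z)^{-1}(V_LR_L)^n .
\end{equation}
Let $\|\cdot\|_m$ denote the Schatten norm, with $m\ge2$. We split the eigenvalues of $-\Delta_L$ at $2\langle z\rangle$ and use $2m>d$. This gives
\[
\Sigma_m:=L^{-d}\|R_L\|_m^m\le C\langle z\rangle^{d/2}|\Im z|^{-m}.
\]
Also $\|V_LR_L\|_m^m\le\Sigma_m\int_{\Lambda_L}|V_L|^m$, by interpolation between $m=2$ and $m=\infty$ as in \cite[Theorem 4.1]{Sim05}. By \eqref{e:VL}, all moments of $V_L(x)$ are bounded uniformly in $x$ and $L$. H\"older's inequality for Schatten norms now gives, for $j\ge1$ and $n\ge2$,
\begin{align*}
L^{-d}\,\E\|R_L(V_LR_L)^j\|_1&\le C\langle z\rangle^{d/2}|\Im z|^{-j-1},\\
L^{-d}\,\E\|(H_{\lambda,L}-z)^{-1}(V_LR_L)^n\|_1&\le C\langle z\rangle^{d/2}|\Im z|^{-n-1}.
\end{align*}

The Helffer--Sj\"ostrand formula \cite[Section 2.2]{Dav95} expresses $f(H)$ as the integral over $\C$ of $\pi^{-1}\bar\partial\tilde f(z)(H-z)^{-1}$. The standard almost analytic extension $\tilde f$ of order $n+1$ satisfies
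\[
|\bar\partial\tilde f(s+iy)|\le C|f|_{n+2}\,\langle s\rangle^{-n-4}|y|^{n+1}1_{\{|y|\le2\langle s\rangle\}} .
\]
Insert \eqref{e:born}. The term $j=0$ gives $\int f\,dN_{0,L}$, which is at most $C|f|_0$ in modulus by \eqref{e:apriori}. For $1\le j\le n$, the integral over $y$ of the term of order $j$ is bounded by $C|f|_{n+2}\langle s\rangle^{d/2-3-j}$, and this is integrable in $s$. We obtain the asserted bounds, uniformly in $L$, for $dN_{\lambda,L}$ and certain coefficients $\tau_{j,L}(f)$.

By \eqref{e:limit}, $\int f\,dN_{\lambda,L}=-\int f'N_{\lambda,L}\,ds$ converges to $\int f\,d\mu_\lambda$ for each $\lambda$. Thus every limit point of $(\tau_{j,L}(f))_{j<n}$ gives an asymptotic expansion of the same function. Hence the $\tau_{j,L}(f)$ converge, and their limits satisfy the bounds. For $f=\Im(\,\cdot-z)^{-1}$, taking imaginary parts and traces in \eqref{e:born} shows that $\tau_{j,L}(f)=t_{j,L}(z)$.
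\end{proof}

\end{document}
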